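\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gh}{\mathfrak g}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sX}{\mathcal X}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
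\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}
\title[Ray class algebras and $\Lambda$-stacks]{Ray class algebras of global fields and the periodic loci of $\Lambda$-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and de Smit asked whether the ray class algebras of a number field are the function algebras of the periodic loci of a single $\Lambda$-scheme. They proved this, up to an error of finite index, for $\Q$ and for imaginary quadratic fields. We construct, for every global field, a $\Lambda$-stack for which it holds exactly. The stack is a divisible module of height one over a gerbe banded by the closure of the units, and it gives the local structure of every ray class algebra.

We then determine when a more familiar object will do. An algebraic stack of finite presentation exists if and only if there is only one place at infinity. Over a number field, a scheme giving the exact statement exists only in the cyclotomic case, even if it need not be of finite type. When the unit group is infinite, we also answer the questions of Borger and de Smit on the inverse limit and the cotangent spaces of the ray class algebras.
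\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a global field, let $S$ be a nonempty finite set of places containing the archimedean ones, and let $A$ be the ring of $S$-integers. Fix an open subgroup $V$ of finite index in $\prod_{v\in S}K_v^*$. We call $(K,S,V)$ the \emph{context}. In the principal example, $A$ is the ring of integers of a number field and $V$ is defined by positivity at some of the real places.

Put $U=A^*\cap V$. This group is finite exactly when $\#S=1$. In that case $A$ is $\Z$, an imaginary quadratic ring of integers, or the ring of functions on a complete curve over a finite field which are regular away from one point.

A \emph{$\Lambda$-structure} on a flat $A$-algebra, or on a flat separated $A$-scheme, is a commuting family of $A$-endomorphisms $\psi_\gp$, indexed by the maximal ideals of $A$, such that $\psi_\gp$ reduces modulo $\gp$ to the $N(\gp)$-power Frobenius map. It extends to an action $\ga\mapsto\psi_\ga$ of the monoid $\Id$ of nonzero ideals. For $\gf\in\Id$, write $\ga\sim_\gf\gb$ if
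\[
\ga=\alpha\gb\quad\text{for some }\alpha\in K^*\cap V\text{ with }\alpha-1\in\gf\gb^{-1}.
\]
The quotient $\DR(\gf)=\Id/{\sim_\gf}$ is the ray class monoid of Deligne and Ribet \cite{DR}. Its unit group is the ray class group $\Cl(\gf)=\Gal(K(\gf)/K)$, where the condition $V$ at infinity is suppressed from the notation. Write $H=K(1)$, and let $A_H$ be the integral closure of $A$ in $H$.

The absolute Galois group of $K$ acts on $\DR(\gf)$ through $\Cl(\gf)$. This defines a finite \'etale $K$-algebra $E(\gf)\cong\prod_{\gd\mid\gf}K(\gd)$, on which $\Id$ acts by translation. A \emph{$\Lambda$-order} in $E(\gf)$ is an $A$-order on which this action restricts to a $\Lambda$-structure. The largest one is the \emph{ray class algebra} $R(\gf)$. In the \emph{cyclotomic context} $(\Q,\{\infty\},\R_{>0})$, one has $R(n)=\Z[x]/(x^n-1)$ by \cite{BdS1}.

The \emph{periodic locus} $X(\gf)$ of a $\Lambda$-scheme $X$ is the closed subscheme on which $\psi_\ga=\psi_\gb$ whenever $\ga\sim_\gf\gb$. Let $X(\gf)_\fl$ be its largest flat closed subscheme. Borger and de Smit \cite{BdS} proposed three forms of Hilbert's twelfth problem. They ask for a single $X$ with one of the following properties.
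\begin{enumerate}
\item[(Q1)] For all $\gf$, the residue fields of $X(\gf)_K$ generate $K(\gf)$.
\item[(Q2)] For all $\gf$, we have $\sO(X(\gf))\cong R(\gf)$ as $\Lambda$-rings.
\item[(Q3)] For all $\gf$, the ring $\sO(X(\gf)_\fl)$ is isomorphic to a $\Lambda$-order in $E(\gf)$, and the inclusions of these rings in the maximal $\Lambda$-orders form an isomorphism of pro-rings.
\end{enumerate}
They take $X$ to be of finite type, which makes the periodic loci affine. For a general scheme we regard affineness of the loci concerned as part of (Q2) and (Q3). We have stated (Q3) with the flat loci because those are the ones used in the proofs of \cite{BdS}.

The main theorem of \cite{BdS}, theorem 1.4, says that (Q3) can be achieved in the three kinds of number field context with $\#S=1$. The schemes are $\Gm$, the Chebyshev line and the Latt\`es scheme. The strongest property (Q2) is obtained there only in the cyclotomic context, and the authors suggest that stacks might remove the discrepancy for the Chebyshev line. Our first theorem shows that with stacks one obtains (Q2) for every global field. The definitions of a $\Lambda$-stack and its periodic loci are the direct translations of those above; see \ref{sub:stacks}. Let $\bar U$ be the closure of $U$ in $\hat A^*=\prod_\gp A_\gp^*$.

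\begin{thm}\label{thm:main}
In every context there is a $\Lambda$-stack $\sG$ over $A$ such that
\[
\sO(\sG(\gf))\cong R(\gf)
\]
as $\Lambda$-rings for all $\gf$. The stack $\sG$ is a torsion $A$-module over a gerbe $\sM\to\Spec A_H$ banded by $\bar U$. Its periodic locus $\sG(\gf)$ is its $\gf$-torsion, which is finite locally free of rank $N(\gf)$ over $\sM$.
\end{thm}

At each prime $\gp$, the $\gp$-primary part of $\sG$ is a Lubin--Tate group. So over a real quadratic field, say, $\sG$ has the integral structure that the torsion of a CM elliptic curve has over an imaginary quadratic field.

This determines the local structure of all ray class algebras. Let $W$ be the completed maximal unramified extension of $A_\gp$. Let $D_n$ be the function algebra of the $\gp^n$-torsion of a Lubin--Tate group over $W$, with its action of $A_\gp^*$. Write $U(\gd)$ for the group of elements of $U$ congruent to $1$ modulo $\gd$.

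\begin{thm}\label{thm:local}
If $\gf=\gp^n\gh$ with $\gp\nmid\gh$, then
\begin{equation}\label{eq:local}
R(\gf)\otimes_AW\;\cong\;\prod_{\gd\mid\gh}\bigl(D_n^{U(\gd)}\bigr)^{\#\Cl(\gd)}.
\end{equation}
\end{thm}

Theorem \ref{thm:main} departs from the original question in two ways: $\sG$ has stabilizers, and it is not of finite type. The next theorem says exactly when each departure is necessary.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item There is an algebraic $\Lambda$-stack of finite presentation satisfying {\rm(Q2)} if and only if $\#S=1$. It can then be taken to be a separated Deligne--Mumford stack, smooth of relative dimension one.
\item There is a $\Lambda$-scheme satisfying {\rm(Q2)} if and only if $\#S=1$ and $\#U$ is invertible in $A$. This means that the context is cyclotomic, or that $K$ is a function field and $\#S=1$.
\item There is a $\Lambda$-scheme satisfying {\rm(Q3)} if and only if $\#S=1$.
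\item If $K$ is a function field, there is a $\Lambda$-scheme of finite type satisfying {\rm(Q1)} if and only if $\#S=1$.
\end{enumerate}
The schemes in {\rm(2)} and {\rm(3)} are not assumed to be of finite type. When they exist, they can be taken to be smooth curves over $A$.
\end{thm}

In particular, the error of finite index for the Chebyshev and Latt\`es schemes cannot be removed by choosing a better scheme. When $\#S>1$, the obstruction is already visible in the rings $R(\gf)$. For $\gf\mid\gf'$ there is a restriction map $R(\gf')\to R(\gf)$. Let $I_\gf$ be the kernel of $R(\gf)\to R(1)=A_H$.

\begin{thm}\label{thm:limit}
Suppose $\#S>1$.
\begin{enumerate}
\item We have $\lim_\gf R(\gf)=A_H$.
\item Let $K$ be a number field, and let $\gq$ be a prime of $A_H$ over $\gp$. Then the dimension of $(A_H/\gq)\otimes_{A_H}I_\gf/I_\gf^2$ tends to infinity with $\ord_\gp(\gf)$.
\end{enumerate}
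\end{thm}

For these contexts, question (Q6) of \cite{BdS}, on dense finitely generated subrings of the limit, therefore has a positive but degenerate answer. Their question (Q7), whether the cotangent dimension is eventually constant, has a negative answer. It follows from (2) that no scheme of finite type contains all the $\Spec R(\gf)$ as closed subschemes, even if $\Lambda$-structures are ignored.

Several ingredients come from earlier work. The maximality of Lubin--Tate algebras (lemma \ref{lem:normal}) is in substance proposition 11.9 of \cite{BdS}, which goes back to \cite{BdS1}. Our identification of torsion points with $\DR(\gf)$ follows their proposition 11.3. For $\Q$ and imaginary quadratic fields, they already describe $R(\gf)$ as a ring of invariants. The stack of CM elliptic curves, and the local stack of Lubin--Tate modules, were studied by Gurney \cite{Gu1}. An adelic description of the algebras $E(\gf)$ is in Yalkinoglu \cite{Ya}. Our auxiliary primes are an infinite version of the auxiliary prime in Shimura's construction of CM elliptic curves with abelian torsion; see \cite[\S4]{Gu2}.

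That Drinfeld modules of rank one give $\Lambda$-schemes was noted by Borger \cite{Bo}, and Cheng's thesis \cite{Ch} carries $\Lambda$-geometric results on explicit class field theory over to that setting. We claim no novelty for the existence of a scheme when $K$ is a function field and $\#S=1$. We include a proof in order to have it for every $V$.

The construction in theorem \ref{thm:main} uses the Artin map, so it does not give explicit generators of class fields. We also do not treat the purely field-theoretic questions of \cite{BdS} over number fields, or their variants in which Frobenius lifts are given at only some primes.

\section{Conventions}

\subsection{}\label{sub:approx}\emph{Approximation.}
Put $A_V=A\cap V$. Every residue class modulo an ideal $\gf$ meets $A_V$. Indeed, choose $\beta\in\gf\cap V$ with $|\beta|_v>1$ for all $v\in S$. Then for any $\alpha\in A$, we have $\alpha+\beta^m\in V$ for large $m$. Applying this modulo $\gf\gp$ for each $\gp$, we see that $\gf\cap A_V$ generates $\gf$. We will also use the exact sequence
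\begin{equation}\label{eq:ray}
U\longrightarrow(A/\gf)^*\longrightarrow\Cl(\gf)\longrightarrow\Cl(1)\longrightarrow1.
\end{equation}
Artin maps send uniformizers to arithmetic Frobenius elements.

\subsection{}\label{sub:stacks}\emph{$\Lambda$-stacks.}
Stacks, gerbes and the word ``locally'' refer to the fpqc topology. Profinite groups are regarded as affine group schemes. A \emph{$\Lambda$-stack} is a stack $\sX$ over $A$ with an action of $\Id$, up to coherent isomorphism, such that each $\psi_\gp$ is isomorphic modulo $\gp$ to the $N(\gp)$-power Frobenius map.

The periodic locus $\sX(\gf)$ is the full substack of objects $x$ such that $\psi_\ga(x)$ and $\psi_\gb(x)$ are locally isomorphic whenever $\ga\sim_\gf\gb$. For a scheme this is the previous definition. The function algebra $\sO(\sX)$ is the ring of morphisms from $\sX$ to the affine line.

\part{Lubin--Tate groups over global fields}

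\section{Lubin--Tate algebras}\label{sec:LT}

\subsection{}\label{sub:LT}\emph{Notation.}
Fix $\gp$, put $q=N(\gp)$, and let $\pi$ be a uniformizer of the completion $A_\gp$. Let $\sigma$ be the Frobenius automorphism of $W$, and let $k$ be its residue field. Let $F$ be the Lubin--Tate module with $[\pi](z)=h(z)=\pi z+z^q$, and write $h_n$ for the $n$-th iterate of $h$. Then
\[
D_n=W[z]/(h_n),\qquad \lim_nD_n=W[[z]].
\]
We regard elements of $D_n[1/\pi]$ as functions on the set $F[\gp^n]\cong A/\gp^n$ of roots of $h_n$. Let $\psi$ be the $\sigma$-linear endomorphism of $D_n$ with $\psi(z)=h(z)$. It is a Frobenius lift.

We use the following standard facts \cite{LT}, \cite[\S\S1, 4]{Dr}. Every formal $A_\gp$-module of height one over $W$ is isomorphic to $F$. The group $A_\gp^*$ acts faithfully on $k[[z]]$. Finally, put $\Omega=W[1/\pi](F[\gp^\infty])$. The Artin symbol of $u\in A_\gp^*$ acts on $\Omega$ by fixing $W$ and applying $[u^{-1}]$ to $F[\gp^\infty]$. The Artin symbol of $\pi$ acts as $\sigma$ on $W$ and fixes $F[\gp^\infty]$.

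\begin{lemma}\label{lem:normal}
Let $C\subseteq D_n[1/\pi]$ be a finite sub-$W$-algebra which is stable under $\psi$ and satisfies $\psi(c)\equiv c^q\bmod\pi C$ for all $c\in C$. Then $C\subseteq D_n$.
\end{lemma}

\begin{proof}
The compositum of $C$ and $D_n$ satisfies the same hypotheses, so we may assume $C\supseteq D_n$. The case $n=0$ is clear. For $n\geq1$, the polynomial $h_n/h_{n-1}$ is Eisenstein. Hence $B=W[z]/(h_n/h_{n-1})$ is a discrete valuation ring, and
\[
D_n[1/\pi]=D_{n-1}[1/\pi]\times B[1/\pi].
\]
By induction, the image of $C$ in the first factor is $D_{n-1}$. So $C=D_n+J$, where $J$ is the intersection of $C$ with the second factor. This is a nonzero ideal of $B$; let $c$ generate it.

Since $\psi(h_{n-1})=h_n=0$, the map $\psi$ kills the second factor. Therefore $c^q/\pi\in J$. With $v(\pi)=1$, this gives $qv(c)-1\geq v(c)$, that is, $v(c)\geq1/(q-1)$. But $h_{n-1}^{q-1}=-\pi$ in $B$. Thus $J\subseteq h_{n-1}B=\ker(D_n\to D_{n-1})$.
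\end{proof}

\begin{lemma}\label{lem:inv}
Let $T$ be a subgroup of $A_\gp^*$.
\begin{enumerate}
\item If $T$ is infinite, then $W[[z]]^T=W$.
\item If $T$ is finite and $T\to k^*$ is not injective, then $W[[z]]^T\to D_1^T$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $\varphi\in zk[[z]]$ were nonzero and invariant, then $T$ would act faithfully on the finite extension $k((z))$ of $k((\varphi))$, which is impossible. So every invariant element of $zW[[z]]$ is divisible by $\pi$. It is then divisible by every power of $\pi$, and hence is zero.

(2): Let $e$ be the order of $T$, and let $e'<e$ be the order of its image in $k^*$. The extension $k((z))/k((z))^T$ is totally ramified of degree $e$. So the order of vanishing of a nonzero invariant in $k[[z]]$ is divisible by $e$. The image of $W[[z]]^T$ in $D_1/\pi D_1=k[z]/(z^q)$ therefore has dimension at most $1+(q-1)/e$. On the other hand, $D_1^T$ is saturated in $D_1$. Its image has dimension equal to the number of $T$-orbits in $A/\gp$, which is $1+(q-1)/e'$.
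\end{proof}

\begin{lemma}\label{lem:cot}
Suppose $K$ has characteristic zero and $T\subseteq A_\gp^*$ is an infinite subgroup. Let $I_n$ be the ideal of $D_n^T$ of functions vanishing at $0$. Then $\dim_kI_n/(I_n^2+\pi I_n)$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
Fix $j\geq1$. For $n\geq j$, let $I'$ be the image of $I_n$ in $I_j$. We will find $c$, independent of $n$, such that
\begin{equation}\label{eq:sandwich}
\pi^{n-j}I_j\subseteq I'\subseteq\pi^{n-c}I_j.
\end{equation}
For large $n$ this gives $I'^2\subseteq\pi I'$. Then $I_n/(I_n^2+\pi I_n)$ maps onto $I'/\pi I'$. The dimension of the latter is the number of nonzero $T$-orbits in $A/\gp^j$, which is at least $j$. As $j$ is arbitrary, the lemma follows.

The polynomial $h_n/h_j$ equals $\pi^{n-j}$ on $F[\gp^j]$ and vanishes on the rest of $F[\gp^n]$. Its product with any lift of an element of $I_j$ is therefore $T$-invariant. This proves the first inclusion in (\ref{eq:sandwich}).

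For the second, choose $r<1$ with $|\xi|<r$ for all $\xi\in F[\gp^j]$. Consider the multiplicative norm $\|\sum a_iz^i\|=\max|a_i|r^i$ on $W[[z]]$. Below, $C_1,C_2,C_3$ are constants independent of $n$ and $\varphi$. The inequality $\|h_{n+1}\|\leq\max(|\pi|\,\|h_n\|,\|h_n\|^q)$ gives $\|h_n\|\leq C_1|\pi|^n$. Let $p$ be the residue characteristic. Choose $u\neq1$ in $T$ so close to $1$ that $\delta=[u](z)-z$ satisfies $0<\|\delta\|<|p|r$.

Let $\varphi=\sum_{i\geq1}a_iz^i\in W[[z]]$ lift an element of $I_n$. The $i$-th term of the Taylor expansion of $\varphi(z+\delta)-\varphi(z)$ has norm at most
\[
\|\varphi'\|\,\|\delta\|\,(\|\delta\|/r)^{i-1}/|i|.
\]
Since $|i|\geq|p|^{i-1}$, the first term dominates, and $\|\varphi(z+\delta)-\varphi(z)\|=\|\varphi'\|\,\|\delta\|$. By invariance, $\varphi(z+\delta)-\varphi(z)$ is divisible by $h_n$. Hence $\|\varphi'\|\leq C_2|\pi|^n$. For $\xi\in F[\gp^j]$ we obtain
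\[
|\varphi(\xi)|\leq C_2|\pi|^n\sup_{i\geq1}\frac{r(|\xi|/r)^i}{|i|}\leq C_3|\pi|^n.
\]
The second inclusion follows, because $D_j$ has finite colength in its normalization and $I_j$ is saturated in $D_j$.
\end{proof}

\section{Lubin--Tate families and their periodic loci}

\subsection{}\emph{Definition.}
A \emph{Lubin--Tate family} consists of a gerbe $\sM$ over $\Spec A_H$, a sheaf of $A$-modules $\sG$ on $\sM$, and a $\Lambda$-structure on the total space of $\sG$, subject to the conditions below. We denote the total space by $\sG$ too. Its objects are written $(G,x)$, where $G$ stands both for an object of $\sM$ and for the pull-back of $\sG$ to it, and $x$ is a section of $G$.
\begin{enumerate}
\item[(L1)] Either $U$ is finite or $\sG$ is a torsion sheaf. The gerbe $\sM$ is banded by $\bar U$, which acts on $\sG$ by multiplication.
\item[(L2)] The $\gf$-torsion $\sG[\gf]$ is finite locally free over $\sM$, for all $\gf$. For every $\gp$ and every $A$-algebra map $A_H\to W$, there is an object $G$ over $W$ such that $G[\gp^\infty]\cong F[\gp^\infty]$ and such that $G[\gh]$ is the constant module $A/\gh$ for $\gh$ prime to $\gp$.
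\item[(L3)] Each $\psi_\ga$ lies over an endomorphism of $\sM$ which induces the Artin symbol of $\ga$ on $A_H$, and it is $A$-linear on the fibers.
\item[(L4)] For $\alpha\in A_V$, the objects $\psi_{(\alpha)}(G,x)$ and $(G,\alpha x)$ are locally isomorphic.
\end{enumerate}

\begin{proposition}\label{pro:periodic}
For any Lubin--Tate family, we have $\sG(\gf)=\sG[\gf]$.
\end{proposition}

\begin{proof}
If $\gc$ is prime to $\gf$, then some power $\gc^m$ has a generator in $A_V$ congruent to $1$ modulo $\gf$. By (L4), $\psi_\gc^m$ fixes every object of $\sG[\gf]$ up to local isomorphism. So $\psi_\gc$ can be cancelled from local isomorphisms in $\sG[\gf]$, and it preserves annihilators.

Suppose $\ga=\alpha\gb$ with $\alpha\in K^*\cap V$. Choose $\gc$ prime to $\gf$ such that $\gb\gc=(\beta)$ with $\beta\in A_V$. Then $\ga\gc=(\alpha\beta)$. For $x\in G[\gf]$, the preceding remark and (L4) give
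\begin{equation}\label{eq:criterion}
\psi_\ga(G,x)\cong\psi_\gb(G,x)\text{ locally}\iff(G,\alpha\beta x)\cong(G,\beta x)\text{ locally}.
\end{equation}
If $\alpha-1\in\gf\gb^{-1}$, then $\alpha\beta-\beta\in\gf$ and the right side holds. Thus $\sG[\gf]\subseteq\sG(\gf)$.

Conversely, let $(G,x)$ be $\gf$-periodic. Take $\beta\in\gf\cap A_V$ and put $y=\beta x$. For every $\gamma\in A_V$ we have $(\beta\gamma)\sim_\gf(\beta)$. By (L4) and (L1), locally
\begin{equation}\label{eq:y}
y=u\gamma y\quad\text{for some section $u$ of $\bar U$.}
\end{equation}
If $U$ is finite, take $\gamma\notin U$. Then $y$ is killed by the nonzero element $\prod_{u\in U}(1-u\gamma)$. So in either case of (L1), $y$ is locally torsion. Now take $\gamma\in A_V$ killing $y$. Equation (\ref{eq:y}) gives $y=0$. The elements $\beta$ generate $\gf$, and so $x\in G[\gf]$.
\end{proof}

\begin{proposition}\label{pro:order}
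For any Lubin--Tate family, $\sO(\sG[\gf])$ is isomorphic to a $\Lambda$-order in $E(\gf)$. If $\gf=\gp^n\gh$ with $\gp\nmid\gh$, then $\sO(\sG[\gf])\otimes_AW$ is isomorphic to the right side of {\rm(\ref{eq:local})}, compatibly with the restriction maps as $n$ varies.
\end{proposition}

\begin{proof}
Let $G$ be an object of $\sM$ over a flat $A_H$-algebra. The band acts on $\sO(G[\gf])$ through the finite group $U/U(\gf)$, so taking invariants commutes with flat base change. The rings $\sO(G[\gf])^U$ therefore descend to a flat $A_H$-algebra, and this algebra is $\sO(\sG[\gf])$.

For each of the $\#\Cl(1)$ maps $A_H\to W$, condition (L2) gives
\[
\sO(G[\gf])^U=\Map(A/\gh,D_n)^U.
\]
A $U$-orbit in $A/\gh$ with annihilator $\gd$ contributes a factor $D_n^{U(\gd)}$. By (\ref{eq:ray}), there are $\#\Cl(\gd)$ such factors in all. This proves the second statement. It also shows that $\sO(\sG[\gf])$ is integral over $A$ with finite \'etale generic fiber. Hence it is finite over $A$, and it is \'etale at the primes not dividing $\gf$.

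For $\varphi\in\sO(\sG[\gf])$, the function $\psi_\gp(\varphi)-\varphi^{N(\gp)}$ vanishes on the fiber over $\gp$. Since the invariants are saturated in $\sO(G[\gf])$, it lies in $\gp\,\sO(\sG[\gf])$. So $\sO(\sG[\gf])$ is a $\Lambda$-ring.

The geometric points of its generic fiber form the set $\Sigma$ of isomorphism classes of pairs $(G,x)$ over an algebraic closure of $K$ with $x\in G[\gf]$. Fix $\xi=(G,x)$ such that $x$ has annihilator $\gf$. We claim that $\ga\mapsto\psi_\ga(\xi)$ induces a bijection $\DR(\gf)\to\Sigma$. The map is well defined by proposition \ref{pro:periodic}.

Let $(G',x')\in\Sigma$. By (L3) there is an ideal $\gc$ prime to $\gf$ such that $\psi_\gc(\xi)\cong(G',x'')$ for some $x''$. The point $x''$ generates $G'[\gf]$. So $x'=\alpha x''$ for some $\alpha\in A_V$, by \ref{sub:approx}, and $(G',x')\cong\psi_{\alpha\gc}(\xi)$. This proves surjectivity.

Suppose $\psi_\ga(\xi)\cong\psi_\gb(\xi)$. By (L3), we have $\ga=\alpha\gb$ with $\alpha\in K^*\cap V$. Choose $\gc$ and $\beta$ as in (\ref{eq:criterion}). Then $\alpha\beta x=u\beta x$ for some $u\in U$. After replacing $\alpha$ by $\alpha/u$, we have $\alpha-1\in\gf(\gb\gc)^{-1}$. We also have $\alpha-1\in\gb^{-1}$, and $\gc$ is prime to $\gf$. Hence $\alpha-1\in\gf\gb^{-1}$, which proves injectivity.

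Finally, for $\gp\nmid\gf$ our ring is \'etale at $\gp$, so any Frobenius element at $\gp$ acts on $\Sigma$ as $\psi_\gp$ does. By Chebotarev's theorem, the bijection $\DR(\gf)\to\Sigma$ is Galois equivariant.
\end{proof}

\section{Construction of a family}\label{sec:construction}

Let $K^V=\bigcup_\gf K(\gf)$, and let
\[
\art\colon(\hat A\otimes_AK)^*\longrightarrow\Gal(K^V/K)
\]
be the Artin map. It is trivial on $K^*\cap V$. It maps $A_\gp^*$ onto the inertia group at $\gp$, and it maps $\hat A^*$ onto $\Gal(K^V/H)$ with kernel $\bar U$. We would like to use it to twist the constant module $K/A$, but the kernel is in the way. We remove the kernel by allowing the base to ramify at an auxiliary set of primes. We do this for two disjoint sets and glue the results.

\subsection{}\emph{Auxiliary sets of primes.}
Call a set $Q$ of maximal ideals \emph{auxiliary} if for every $\gf$ there is an ideal $\gm$ supported on $Q$ with $U(\gm)\subseteq U(\gf)$.

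By a theorem of Chevalley \cite{Che}, for any $\gf$ there is an ideal $\gm$, prime to any prescribed ideal, with $U(\gm)\subseteq U(\gf)$. We recall the argument, which applies to all global fields. An element of $K$ which is a $2n$-th power in almost all completions is an $n$-th power \cite[ch.~IX, theorem 1]{AT}. Choose $n$ with $(A^*)^n\subseteq U(\gf)$. For each of the finitely many classes in $U/U^{2n}$ which does not consist of $n$-th powers in $K$, choose a power of a permitted prime modulo which it is not a $2n$-th power. Let $\gm$ be the product of these prime powers.

Running through the ideals $\gf$, and applying this twice to each with primes not yet used, we obtain two disjoint auxiliary sets $Q_1$ and $Q_2$.

\subsection{}\emph{The generic fiber of a chart.}
Let $Q$ be auxiliary. Write $\hat A^*=\Delta\times N$, where
\[
\Delta=\prod_{\gp\in Q}A_\gp^*,\qquad N=\prod_{\gp\notin Q}A_\gp^*.
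\]
An element of $N\cap\bar U$ lies in the closure of $U(\gm)$ for every $\gm$ supported on $Q$. It is therefore congruent to $1$ modulo every $\gf$, and so $N\cap\bar U=1$.

Let $L$ be the fixed field of $\art(N)$, so that $\Gal(K^V/L)=N$. Let $A_Q$ be the localization of $A$ whose maximal ideals are those outside $Q$, and let $B$ be its integral closure in $L$. The primes of $A_Q$ are unramified in $L$. Hence $\Spec B$ is a torsor over $\Spec(A_H\otimes_AA_Q)$ under $\Delta/\bar U$, where $\bar U$ is embedded in $\Delta$ by projection.

For an id\`ele $t$ lying in $\hat A$, define an endomorphism of $\Map(\gf^{-1}/A,K^V)$ by
\[
(\psi_t\varphi)(x)=\art(t)\bigl(\varphi(tx)\bigr).
\]
We have $\psi_{st}=\psi_s\psi_t$. Let $L_\gf$ be the ring of invariants under the $\psi_u$ with $u\in N$. By Galois descent, $\Spec L_\gf$ is a finite \'etale $A$-module scheme over $L$, a twist of $\gf^{-1}/A$. All the $\psi_t$ act on it.

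\subsection{}\emph{The integral model.}
Let $\gp\notin Q$, write $\gf=\gp^n\gh$ with $\gp\nmid\gh$, and use the notation of \ref{sub:LT}. Fix an isomorphism $K_\gp/A_\gp\cong F[\gp^\infty]$. Any $K$-embedding $w\colon K^V\to\Omega$ maps $B$ into $W$, and composition with $w$ gives an isomorphism
\begin{equation}\label{eq:chart}
L_\gf\otimes_{L,w}W[1/\pi]\;\cong\;\Map(\gh^{-1}/A,\,D_n[1/\pi]).
\end{equation}
Indeed, by the reciprocity law in \ref{sub:LT} and Galois descent, each side is the ring of functions $\varphi\colon\gf^{-1}/A\to\Omega$ satisfying $\art(u)(\varphi(ux))=\varphi(x)$ for all $u\in A_\gp^*$. Regard $\pi$ as an id\`ele concentrated at $\gp$. The same law shows that $\psi_\pi\otimes\sigma$ corresponds to the map $\psi$ on each factor $D_n[1/\pi]$.

Let $B_\gf\subseteq L_\gf$ consist of the elements whose image under (\ref{eq:chart}) lies in the lattice $\Map(\gh^{-1}/A,D_n)$, for all $\gp\notin Q$ and all $w$.

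\begin{lemma}
The ring $B_\gf$ is finite locally free over $B$, and each $B_\gf\otimes_{B,w}W$ is the whole lattice $\Map(\gh^{-1}/A,D_n)$.
\end{lemma}

\begin{proof}
Choose $\gm$ supported on $Q$ with $U(\gm)\subseteq U(\gf)$, and let $N'\supseteq N$ be the kernel of $\hat A^*\to(A/\gm)^*$. The group $N'\cap\bar U$ acts trivially on both $\gf^{-1}/A$ and $K^V$. So the $N'$-invariants form a $K(\gm)$-algebra $L'$ with $L_\gf=L\otimes_{K(\gm)}L'$.

Replacing $w$ by $w\circ\art(u)$, for $u\in N'$, changes the image of a function in $L'$ by the substitution $x\mapsto u^{-1}x$. This substitution preserves $\Map(\gh^{-1}/A,D_n)$. So the lattice defined by $w$ in $L'\otimes_{K(\gm),w}W[1/\pi]$ depends only on the restriction of $w$ to $K(\gm)$. The lattices for this restriction and for its composite with $\sigma$ correspond under $1\otimes\sigma$, because $F$ is defined over $A_\gp$. Hence the lattices descend to the completions of $K(\gm)$.

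At the primes not dividing $\gf$, these lattices are the maximal orders. They are therefore the completions of a single order $B'$ in $L'$ over the Dedekind domain $B\cap K(\gm)$. Since $B$ consists of the elements of $L$ mapped into $W$ by every $w$, we have $B_\gf=B\otimes_{B\cap K(\gm)}B'$.
\end{proof}

The $A$-module structure of $\Spec L_\gf$ extends to $\Spec B_\gf$, and $\Spec B_\gf$ is the $\gf$-torsion of $\Spec B_{\gf'}$ when $\gf\mid\gf'$. These statements can be checked over each $W$, where they hold for $F$. Put
\[
G_Q=\colim_\gf\Spec B_\gf.
\]
Each $\psi_t$ preserves $B_\gf$, since $\art(t)$ permutes the embeddings $w$ and multiplication by $t$ preserves the lattices. By (\ref{eq:chart}), the map $\psi_\pi$ is a Frobenius lift at $\gp$ for $\gp\notin Q$. For $\gp\in Q$ this condition is empty.

\subsection{}\emph{The family.}
The group $\Delta$ acts continuously on $G_Q$ and on $\Spec B$ through the operators $\psi_u$. Put
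\[
\sG_Q=[G_Q/\Delta],\qquad\sM_Q=[\Spec B/\Delta].
\]
Choose a uniformizer $\pi_\gp$ at every prime, independently of $Q$. The commuting operators $\psi_{\pi_\gp}$ give $\sG_Q$ a $\Lambda$-structure. We check the axioms over $A_Q$.

The stack $\sM_Q$ is a gerbe over $A_H\otimes_AA_Q$ banded by $\bar U$. Since $N$ acts trivially, the image in $\Delta$ of an element $u\in\bar U$ acts as $\psi_u$. This is multiplication by $u$, because $\art(u)=1$. So (L1) holds. Conditions (L2) and (L3) hold by construction. If $\alpha\in A_V$, then $\prod_\gp\pi_\gp^{\ord_\gp(\alpha)}=\alpha u$ for some $u\in\hat A^*$. Now $\psi_u$ is isomorphic to the identity of $\sG_Q$, and $\psi_\alpha$ is multiplication by $\alpha$ because $\art(\alpha)=1$. This gives (L4).

Suppose $Q\subseteq Q'$. Then $Q'$ is auxiliary too. The base of $G_{Q'}$ is a torsor over $\Spec(B\otimes_AA_{Q'})$ under $\prod_{\gp\in Q'\setminus Q}A_\gp^*$, and $G_{Q'}$ is the pull-back of $G_Q$ to this torsor. We obtain equivalences
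\[
\sG_{Q'}\cong\sG_Q\otimes A_{Q'},\qquad\sM_{Q'}\cong\sM_Q\otimes A_{Q'},
\]
which respect the module structures and all the $\psi_t$.

Since $Q_1$ and $Q_2$ are disjoint, the flat monomorphisms $\Spec A_{Q_i}\to\Spec A$ form an fpqc cover. Their intersection is $\Spec A_{Q_1\cup Q_2}$. Gluing $\sG_{Q_1}\to\sM_{Q_1}$ and $\sG_{Q_2}\to\sM_{Q_2}$ along the equivalences above gives $\sG\to\sM$ over $A$. The axioms can be checked on the two charts, so this is a Lubin--Tate family.

\begin{proposition}\label{pro:max}
The algebra $E(\gf)$ has a largest $\Lambda$-order $R(\gf)$, and for every Lubin--Tate family $\sG'$ we have $\sO(\sG'[\gf])\cong R(\gf)$.
\end{proposition}

\begin{proof}
Consider first the family $\sG$ just constructed, and identify $E(\gf)$ with $K\otimes_A\sO(\sG[\gf])$ by proposition \ref{pro:order}. Let $C$ be any $\Lambda$-order in $E(\gf)$, and let $Q$ be $Q_1$ or $Q_2$. Then $C\subseteq L_\gf^\Delta$. The $W$-span of the image of $C$ in any factor $D_n[1/\pi]$ of (\ref{eq:chart}) satisfies the hypotheses of lemma \ref{lem:normal}. Therefore
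\[
C\subseteq B_\gf^\Delta=\sO(\sG[\gf])\otimes_AA_Q.
\]
This holds for both choices of $Q$, and so $C\subseteq\sO(\sG[\gf])$. Thus $\sO(\sG[\gf])$ is the largest $\Lambda$-order.

For any family $\sG'$, proposition \ref{pro:order} now embeds $\sO(\sG'[\gf])$ in $R(\gf)$ as a $\Lambda$-order. It also shows that the two rings become isomorphic over every $W$. So they have the same nonzero discriminant, and they are equal.
\end{proof}

\subsection{}\emph{Proof of theorems \ref{thm:main} and \ref{thm:local}.}
Apply propositions \ref{pro:periodic}, \ref{pro:order} and \ref{pro:max} to the family $\sG$.\qed

\part{Algebraic stacks and schemes}

\section{One place at infinity}\label{sec:one}

In this section $S=\{\infty\}$, and so $\bar U=U$ is finite.

\begin{proposition}\label{pro:DM}
There is a Lubin--Tate family whose total space is a separated Deligne--Mumford stack of finite type, smooth of relative dimension one over $A$.
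\end{proposition}

We treat the three kinds of field in turn. In each, the formal group at $\gp$ is a formal $A_\gp$-module of height one, and the torsion prime to $\gp$ is \'etale there. This gives (L2).

\subsection{}\emph{The rational numbers.}
Take $\sG=[\Gm/U]$ over $\sM=[\Spec\Z/U]$, with $\psi_{(n)}(x)=x^n$ for $n\geq1$. The other axioms are immediate. In the cyclotomic context, $U$ is trivial and $\sG$ is the scheme $\Gm$.

\subsection{}\emph{Imaginary quadratic fields.}
Let $\sM$ be the stack of elliptic curves with an action of $A$ which is the natural one on the tangent space, and let $\sG$ be the universal curve. The theory of complex multiplication, in the form given in \cite{Gu1} and \cite[11.1--11.2]{BdS}, says the following. The stack $\sM$ is a gerbe over $A_H$ banded by $A^*=U$. The maps
\[
\psi_\ga(G,x)=(\ga^{-1}\otimes_AG,\,1\otimes x)
\]
define a $\Lambda$-structure on $\sG$, and they induce the Artin symbols on $A_H$. This gives (L1) and (L3). Multiplication by $\alpha$ is an isomorphism $(\alpha)^{-1}\otimes_AG\to G$ sending $1\otimes x$ to $\alpha x$, which gives (L4).

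\subsection{}\label{sub:hayes}\emph{Function fields.}
Choose a sign function $\sgn$ on $K_\infty^*$, and put $V'=V\cap\ker(\sgn)$. Let $H'$ be the field $K(1)$ for the context $(K,S,V')$, and let $B$ be the integral closure of $A$ in $H'$. Write $\sigma_\ga$ for the Artin symbol on $B$.

We use Hayes's theory of sign-normalized Drinfeld modules \cite[\S\S4--5, 12--16]{Ha}. It provides a Drinfeld $A$-module $\rho$ of rank one over $B$, for which the leading coefficient $\mu(\alpha)$ of $\rho_\alpha(z)$ is the image of $\sgn(\alpha)$ under a fixed embedding of the residue field at $\infty$. The $\ga$-torsion is defined by a monic polynomial $\rho_\ga\in B[z]$, linear over the constant field of $K$, and we have
\begin{gather*}
\rho_\ga\circ\rho_\alpha=(\sigma_\ga\rho_\alpha)\circ\rho_\ga,\qquad
\rho_{\ga\gb}=(\sigma_\gb\rho_\ga)\circ\rho_\gb,\\
\rho_{(\alpha)}=\mu(\alpha)^{-1}\rho_\alpha,\qquad
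\rho_\gp\equiv z^{N(\gp)}\bmod\gp B[z].
\end{gather*}

Let $\psi_\ga$ act on $B[z]$ by $\sigma_\ga$ on $B$ and by $z\mapsto\rho_\ga(z)$. These formulas show that the $\psi_\ga$ form a $\Lambda$-structure and commute with the $B$-algebra maps $[\alpha]\colon z\mapsto\rho_\alpha(z)$. For $\alpha\in A_V$, let $\theta_\alpha$ act by $\sigma_{(\alpha)}$ on $B$ and by $z\mapsto\mu(\alpha)^{-1}z$. Then
\begin{equation}\label{eq:theta}
\psi_{(\alpha)}=[\alpha]\circ\theta_\alpha.
\end{equation}
Cancelling the injective map $[\alpha]$, we find that $\theta_\alpha$ commutes with all the $\psi_\ga$ and all the $[\beta]$, and then that $\theta_{\alpha\beta}=\theta_\alpha\theta_\beta$. Also $\theta_\alpha$ depends only on $\alpha$ modulo $V'$. Since $A_V$ maps onto the finite group $\Gamma=V/V'$, we obtain an action of $\Gamma$ on $B[z]$.

The image of $\Gamma$ in $\Gal(H'/K)$ is $\Gal(H'/H)$, and $B$ is \'etale over $A_H$. The kernel is $UV'/V'\cong U$, and $\theta_u=[u]^{-1}$ for $u\in U$. Hence
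\[
\sG=[\Spec B[z]/\Gamma]\longrightarrow\sM=[\Spec B/\Gamma]
\]
satisfies (L1) and (L3), and (L4) follows from (\ref{eq:theta}). This completes the proof of proposition \ref{pro:DM}.\qed

\begin{proposition}\label{pro:ff}
In the situation of \ref{sub:hayes}, the scheme $X=\Spec B[z]^\Gamma$ is a smooth curve over $A$ with a $\Lambda$-structure, and $X(\gf)\cong\Spec R(\gf)$ for all $\gf$.
\end{proposition}

\begin{proof}
The $\Lambda$-structure passes to the invariants because they are saturated. The group $U$ consists of constants, so its order $e$ is invertible in $A$. By \'etale descent, $X\otimes_{A_H}B=\Spec B[z^e]$. Hence $X$ is smooth.

The map $B[z^e]\to(B[z]/(\rho_\gf))^U$ is surjective, with kernel generated by $z^{e-1}\rho_\gf$. By proposition \ref{pro:max}, it descends to a closed immersion $\Spec R(\gf)\to X$ of $\Lambda$-schemes, which factors through $X(\gf)$. Let $J\subseteq B[z]$ be the ideal of the preimage of $X(\gf)$. By faithful flatness, it suffices to show that $z^{e-1}\rho_\gf\in J$. For $\alpha,\beta\in A_V$ with $\alpha\equiv\beta\bmod\gf$, we have $(\alpha)\sim_\gf(\beta)$, and so $J$ contains
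\[
\Phi_{\alpha,\beta}=\rho_\alpha(z)^e-\rho_\beta(z)^e=\prod_{u\in U}\rho_{\alpha-u\beta}(z).
\]

We work locally at a closed point $x$ of $\Spec B[z]$, lying over $\gp$. Its residue field is finite, so $x$ is killed by some $\gamma\in A_V$. Suppose $x$ is not killed by $\gf$. Choose $\beta\in\gf\cap A_V$ with $\beta x\neq0$. Then $\Phi_{\beta\gamma,\beta}$ is a unit at $x$.

Suppose now that $x$ is killed by $\gf$. Choose $\alpha\in A_V$ with $\alpha\equiv1\bmod\gf$ and $\ord_\gp(\alpha-1)=\ord_\gp(\gf)$. If $\gp\nmid\gf$, require also $\alpha\in\gp$. The ideal $(\alpha-1)\gf^{-1}$ is prime to $\gp$, and so $\rho_{\alpha-1}$ is a unit multiple of $\rho_\gf$ at $x$. For $u\neq1$ in $U$, we have $\alpha-u\notin\gp$ and $(\alpha-u)x=(1-u)x$, where $1-u$ is a nonzero constant. So $\rho_{\alpha-u}$ is a unit multiple of $z$ at $x$. Therefore $\Phi_{\alpha,1}$ is a unit multiple of $z^{e-1}\rho_\gf$ at $x$.
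\end{proof}

\section{Obstructions}\label{sec:obstructions}

Fix the family of section \ref{sec:construction}, and identify $R(\gf)$ with $\sO(\sG[\gf])$. By proposition \ref{pro:periodic}, the restriction map $R(\gf')\to R(\gf)$ identifies $\Spec E(\gf)$ with the $\gf$-periodic locus of $\Spec E(\gf')$.

\begin{proposition}\label{pro:scheme}
Let $X$ be any $\Lambda$-scheme, and let $\gp$ be a prime. Suppose that for every $n$, the scheme $X(\gp^n)_\fl$ is isomorphic to the spectrum of a $\Lambda$-order in $E(\gp^n)$. Then $U$ is finite. If the $\Lambda$-order for $n=1$ is maximal, then $U\to(A/\gp)^*$ is injective.
\end{proposition}

\begin{proof}
Put $R_n=\sO(X(\gp^n)_\fl)$. The maps $R_{n+1}\to R_n$ come from closed immersions of affine schemes, so they are surjective. The $\Id$-equivariant isomorphisms $K\otimes_AR_n\to E(\gp^n)$ form a finite nonempty set. Restriction to periodic loci makes these sets into an inverse system, and we choose an element of its limit. By maximality of $R(\gp^n)$, we obtain compatible inclusions $R_n\subseteq R(\gp^n)$.

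Tensor with $W$ and project to one of the factors $D_n^U$ in theorem \ref{thm:local}. Since the transition maps between the $R_n\otimes_AW$ are surjective, the image of $R_1\otimes_AW$ in $D_1^U$ lies in the image of $\lim_nD_n^U=W[[z]]^U$. It also has the same rank as $D_1^U$, which is at least $2$. Both statements now follow from lemma \ref{lem:inv}.
\end{proof}

For stacks, a closed immersion need not be surjective on functions, so this argument does not apply. We count points instead.

\begin{proposition}\label{pro:artin}
If $U$ is infinite, there is no algebraic $\Lambda$-stack $\sX$ of finite presentation such that $\sO(\sX(\gf))\cong R(\gf)$ as $A$-algebras for all $\gf$.
\end{proposition}

\begin{proof}
Fix a prime $\gp$, and choose $m\geq1$ such that $\gp^m=(\alpha)$ with $\alpha\in A_V$. Let $\varepsilon\in U$ have infinite order. The ideals $\gf_j=(\alpha-\varepsilon^j)$ are nonzero and prime to $\gp$, and they satisfy $\gp^m\sim_{\gf_j}(1)$.

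We claim that each $\gf_j$ properly divides another. By compactness, there is a sequence of integers $i\to\infty$ such that $\varepsilon^i\equiv1\bmod\gf_j$ and such that $\varepsilon^i\to1$ at every $v\in S$ with $|\varepsilon|_v=1$. Along this sequence, $\gf_j$ divides $\gf_{j+i}$. In the product
\[
N(\gf_{j+i})=\prod_{v\in S}|\alpha-\varepsilon^{j+i}|_v,
\]
the factors with $|\varepsilon|_v\leq1$ have nonzero limits. There is at least one other factor, and all such factors tend to infinity. This proves the claim. Hence the number $d(\gf_j)$ of divisors of $\gf_j$ is unbounded.

Suppose $\sX$ exists, and let $\gf=\gf_j$. The ring $R(\gf)$ is \'etale at $\gp$, and its generic fiber is a product of $d(\gf)$ fields. So it has at least $d(\gf)$ maximal ideals over $\gp$. Each of them is in the image of $\sX(\gf)\to\Spec R(\gf)$. Otherwise this map would factor through the complement of a closed point. That complement is affine, since $R(\gf)$ has dimension one, and taking function algebras would show that the identity of $\Spec R(\gf)$ factors through it.

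Thus over some algebraically closed extension of $A/\gp$, the stack $\sX(\gf)$ has $d(\gf)$ pairwise nonisomorphic points. Since $\gp^m\sim_\gf(1)$, each of them is isomorphic to its image under the $N(\gp)^m$-power Frobenius map.

But the reduced fiber of $\sX$ over $\gp$ has a finite stratification by gerbes over algebraic spaces of finite type over $A/\gp$; see \cite[11.5]{LMB}. The number of isomorphism classes fixed by this Frobenius map is at most the total number of points of those spaces over the field with $N(\gp)^m$ elements. This bound is independent of $\gf$, a contradiction.
\end{proof}

\subsection{}\emph{Proof of theorem \ref{thm:sharp}, parts (1)--(3).}
Part (1) follows from propositions \ref{pro:DM}, \ref{pro:periodic} and \ref{pro:max} in one direction, and from proposition \ref{pro:artin} in the other.

The conditions in (2) and (3) are necessary by proposition \ref{pro:scheme}. Here we use that a finite subgroup of $A^*$ injects into $(A/\gp)^*$ only if its order is prime to $\gp$. For a number field with $\#S=1$, the group $U$ contains $-1$ except in the cyclotomic context.

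The schemes required for (2) are $\Gm$ and those of proposition \ref{pro:ff}. They also satisfy (Q3). The remaining cases of (3) are the Chebyshev and Latt\`es schemes of \cite[theorem 1.4]{BdS}.\qed

\subsection{}\emph{Proof of theorem \ref{thm:limit}.}
(1): Regard an element $\varphi$ of $\lim_\gf R(\gf)$ as a function on the geometric points $(G,x)$ of the generic fiber of $\sG$. Fix $\gp$ and an ideal $\gh$ prime to $\gp$. All the groups $U(\gd)$ are infinite. By theorem \ref{thm:local} and lemma \ref{lem:inv}(1), the ring $\lim_n\bigl(R(\gp^n\gh)\otimes_AW\bigr)$ is a product of copies of $W$. This says that $\varphi(G,x+y)=\varphi(G,x)$ for $x\in G[\gh]$ and $y\in G[\gp^\infty]$. Removing the primary components of a torsion point one at a time, we find that $\varphi(G,x)=\varphi(G,0)$ for all $x$. So $\varphi$ comes from $\sO(\sM)=A_H$.

(2): In (\ref{eq:local}), the ideal $I_\gf\otimes_AW$ is the unit ideal in the factors with $\gd\neq(1)$. The factors with $\gd=(1)$ are indexed by the maps $A_H\to W$, and in each of them it is the ideal $I_n$ of lemma \ref{lem:cot}, with $T=U$. The result follows from that lemma.\qed

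\section{Ray class fields of function fields}

Here we prove part (4) of theorem \ref{thm:sharp}. The case $\#S=1$ follows from proposition \ref{pro:ff}. So let $K$ be the function field of a smooth projective curve $C$, with constant field $\F_q$ of characteristic $p$, and assume $\#S>1$. The following lemma is an elementary substitute for Bilharz's theorem on primitive roots \cite{Bi}.

\begin{lemma}\label{lem:exponent}
There is an integer $e\geq1$ such that the groups $\Cl(\gf)$ killed by $e$ have unbounded order, even if $\gf$ is required to be prime to a given ideal.
\end{lemma}

\begin{proof}
Choose a nonconstant $\varepsilon\in U$, and let $d$ be its degree as a map from $C$ to the projective line. For a prime number $n>q$, put $M_n=(q^n-1)/(q-1)$. Modulo any prime $\ell$ dividing $M_n$, the order of $q$ is $n$. Thus $\ell>n$, and the numbers $M_n$ are prime to each other and to $p(q-1)$.

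There are at most $n\log q/\log n$ primes $\ell$ dividing $M_n$. For each of them, there are at most $dq^n/\ell$ points of $C(\F_{q^n})$ at which $\varepsilon$ takes a value in $(\F_{q^n}^*)^\ell$. This excludes at most $dq^n\log q/\log n$ points in all, whereas $\#C(\F_{q^n})\sim q^n$. So for every large prime $n$, there is a maximal ideal $\gq$ of $A$ of degree $n$ modulo which the order of $\varepsilon$ is divisible by $M_n$.

Take $m$ such ideals, of distinct large degrees, and put $\gf=(\gq_1\cdots\gq_m)^2$. The group $(A/\gf)^*$ is the product of $(\F_q^*)^m$, an elementary abelian $p$-group of rank at least $m$, and a cyclic group generated by a power of $\varepsilon$. The group $U$ is generated by at most $\#S$ elements. By (\ref{eq:ray}), the group $\Cl(\gf)$ is killed by $e=p(q-1)\,\#\Cl(1)$ and has order at least $p^{m-\#S}$.
\end{proof}

\subsection{}\emph{End of the proof.}
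Let $X$ be a $\Lambda$-scheme of finite type. Let $Z\subseteq X$ be a closed subscheme whose generic fiber has positive dimension. For almost all $\gp$, the closure of each positive-dimensional component of $Z_K$ has a positive-dimensional fiber over $\gp$. On the fiber of $X$ over $\gp$, the map $\psi_\gp^e$ is a power of the Frobenius map and has only finitely many fixed points. So intersecting $Z$ with the fixed locus of $\psi_\gp^e$ lowers the dimension of the generic fiber.

Repeating this, we find primes $\gp_1,\dots,\gp_s$ such that the common fixed locus $Z$ of the $\psi_{\gp_i}^e$ has finite generic fiber. If $\gf$ is prime to the $\gp_i$ and $\Cl(\gf)$ is killed by $e$, then $X(\gf)\subseteq Z$. The residue fields of all these $X(\gf)_K$ therefore lie in one finite normal extension of $K$. By lemma \ref{lem:exponent}, the corresponding fields $K(\gf)$ do not. Hence $X$ does not satisfy (Q1).\qed

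\section{Further questions}

By proposition \ref{pro:max}, all Lubin--Tate families in a given context have the same function algebras. We have not proved that their torsion substacks are equivalent. If they are, it would be interesting to describe this common object by a moduli problem which does not mention the Artin map. When $\#S=1$, the classical moduli problems behind section \ref{sec:one} do this.

When $\#S>1$, theorem \ref{thm:sharp} excludes all schemes and all algebraic stacks of finite presentation, while the stack of theorem \ref{thm:main} has infinite profinite stabilizers and is not algebraic. We do not know whether (Q2) can hold for an algebraic stack which is not of finite presentation.

\end{document}
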